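# Asymptotically Optimal Multiparameter Estimation of Quantum Channels With and Without Prior Information

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the estimation of several parameters of a noisy quantum channel from $n$ uses. The best asymptotic precision is known for one parameter, while for several parameters the general results are bounds that need not be attainable. We determine the exact coefficient of $1/n$ in the optimal mean-squared error (MSE) for every identifiable analytic family of finite-dimensional channels. First, we derive a posterior Cramér-Rao bound (PCRB) that depends on the strategy only through its average input state. It holds even under indefinite causal order. Next, we construct an entangled probe that attains it. The local minimax constant is thus the value of one semidefinite program, and is the same for parallel, adaptive, and causally indefinite strategies. Under a prior, we obtain the exact constants of all three classes and show that two rounds of probing are optimal. Finally, we evaluate the constant in closed form for tomography of a depolarizing channel.

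**Index Terms**—Quantum channel estimation, multiparameter metrology, posterior Cramér-Rao bound, Schur complement.

## I. Introduction

A quantum sensor sends probes through a channel and infers its parameters from the outputs. Field sensing, imaging, and device calibration all involve several parameters and some noise. The designer may entangle the probes, interleave the channel uses with control operations, or superpose their order. The basic questions are what precision can be reached and which of these resources it requires.

Two cases are understood. When the channel merely prepares a state, the answer is the Holevo bound [2]. This bound is asymptotically attainable [3], [4], has a Bayesian version [5], and is a semidefinite program (SDP) [6]. For a general channel with *one* parameter, the bounds of [7], [8] were shown to be attainable by Zhou and Jiang [9]. Together with the work of Kurdziałek et al. [10], this proved the asymptotic equivalence of parallel and adaptive strategies conjectured in [11].

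With several parameters, both the best probes and the best measurements can conflict. Albarelli and Demkowicz-Dobrzański [12] gave bounds that capture the first conflict but not the second. Katariya and Wilde [13] gave a bound based on the right logarithmic derivative. Górecki et al. [14] optimized error-correcting protocols in the special regime where the MSE decays as $n^{-2}$. Exact conic programs exist for fixed $n$ [15], but their size is exponential in $n$. Moreover, equivalence cannot be taken for granted: the strategy classes differ at finite $n$ [16], and feedback helps asymptotically for multiparameter unitary channels [17]. To our knowledge, the multiparameter counterpart of [9], [10] has remained open, although our knowledge of the most recent preprints is incomplete.

Our approach comes from the work of Xu and Zhang [1] on integrated sensing and communication. They place a prior on the unknown parameter, remove a nuisance parameter by a Schur complement, and express the PCRB as a linear matrix inequality (LMI) in the transmit covariance. Here the average input state replaces the transmit covariance, and the unobserved environment supplies the nuisance. Linearity lets us average the LMI over arbitrarily small parts of the prior, which makes the bound tight. The contributions are as follows.

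- First, we prove an LMI satisfied by every strategy for every $n$, and deduce a Bayesian lower bound.
- Next, we attain the bound. This gives the exact Bayesian and local minimax constants for any number of parameters.
- Finally, we give the exact constant for channel tomography and an example in which the prior separates parallel from adaptive probing.

Section II describes the model and Section III derives the bound. Section IV states the design problems and the main theorem, and Section V solves them. Section VI gives examples, and Section VII concludes.

*Notations:* We write $\langle M,D\rangle=\operatorname{tr}(M^\dagger D)$, $\|\cdot\|$ for the associated norm, and $\|\cdot\|_1$ for the trace norm. The partial trace over $B$ is $\operatorname{tr}_B$. A matrix $W$ on $A$ acts on $B\otimes A$ as $I_B\otimes W$. A *state* is a matrix $W\succeq0$ of unit trace. The derivative in direction $v$ is $\partial_v$.

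## II. System Model

Let $\mathcal E_\theta$ be a channel between finite-dimensional systems $A$ and $B$, with Choi matrix
$$J_\theta=\sum_{i,j}\mathcal E_\theta(|i\rangle\langle j|)\otimes|i\rangle\langle j|\succeq0,\qquad \operatorname{tr}_BJ_\theta=I.$$
The parameter lies in a compact convex set $\Theta\subset\mathbb R^d$ with nonempty interior. We assume that $J_\theta$ is real analytic near $\Theta$ and one-to-one on $\Theta$, with $\partial_vJ_\theta\ne0$ for $v\neq0$. The loss is $|\hat\theta-\theta|^2$. Any positive definite weight reduces to this loss by a linear change of coordinates.

A strategy for $n$ uses is a measure $T$ with positive semidefinite values, such that the estimate has law $\operatorname{tr}(T(\mathrm d\hat\theta)J_\theta^{\otimes n})$ [18], [19]. Its total mass $\Omega$ satisfies
$$\operatorname{tr}\big(\Omega\,(J_1\otimes\cdots\otimes J_n)\big)=1\quad\text{for all channels }J_1,\dots,J_n.\tag{1}$$
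We assume $\int|\hat\theta|^2\operatorname{tr}T(\mathrm d\hat\theta)<\infty$. This costs nothing in MSE, since estimates can be projected onto $\Theta$. There are three nested classes.

- *Parallel* strategies prepare one state of all inputs and an ancilla, and then measure. For these, $\Omega=I_{B^n}\otimes\sigma$ with $\sigma$ a state on $A^n$.
- *Adaptive* strategies allow arbitrary quantum operations between uses.
- *General* strategies are required only to satisfy (1). They include indefinite causal order.

For a continuous prior density $\pi$ on $\Theta$, let $r_n^{\rm par}$, $r_n^{\rm ad}$, and $r_n^{\rm gen}$ be the infima of $\int\mathbb E_\theta|\hat\theta-\theta|^2\pi(\theta)\,\mathrm d\theta$ over these classes.

## III. Estimation Performance Characterization via PCRB

### A. Derivation of the Bound

Factor $J_\theta=KK^\dagger$, where $K$ has $\operatorname{rank}J_\theta$ columns. Call a matrix $D$ of the same size *horizontal* if $\operatorname{tr}_B(DK^\dagger)=0$. This is the gauge condition of [7], [8]. Horizontal matrices are orthogonal to $\Lambda K$ for every matrix $\Lambda$ on $A$. The orthogonal projection onto them is
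$$\Pi D=D-\operatorname{tr}_B(DK^\dagger)\,K,$$
and it commutes with multiplication by matrices on $A$. Hence, for every state $W$,
$$\langle D,WD\rangle\ge\langle\Pi D,W\Pi D\rangle.\tag{2}$$

Define the real vector space
$$\mathcal T_\theta=\{(v,D):\ \partial_vJ_\theta=DK^\dagger+KD^\dagger,\ \ \operatorname{tr}_B(DK^\dagger)=0\}.$$
Its elements with $v=0$ change only the environment, and are the nuisance directions.

For a state $W$, let $C(\theta,W)$ be the minimum of $\operatorname{tr}\Sigma$ over **real** symmetric $d\times d$ matrices $\Sigma$ and complex matrices $M_1,\dots,M_d$ of the size of $K$, subject to
$$\begin{bmatrix}\Sigma&\mathbf M^\dagger\\ \mathbf M&I\otimes W\end{bmatrix}\succeq0,\tag{3}$$
$$2\operatorname{Re}\langle M_a,D\rangle=v_a\quad\text{for all }(v,D)\in\mathcal T_\theta\text{ and all }a.\tag{4}$$
The columns of $\mathbf M$ are the vectorized $M_a$. The value is $+\infty$ if the constraints are infeasible, and it does not depend on the choice of $K$. Explicitly, (3) says that
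$$c^\dagger\Sigma c+2\operatorname{Re}\sum_a\bar c_a\langle M_a,D\rangle+\langle D,WD\rangle\ge0\quad\text{for all }c\in\mathbb C^d\text{ and all }D.\tag{5}$$
For $W\succ0$, the Schur complement turns it into
$$\Sigma\succeq Z,\qquad Z_{ab}=\langle M_a,W^{-1}M_b\rangle.\tag{6}$$

**Proposition 1.** Fix a general strategy. Let $\Sigma=n\,\mathbb E_\theta[(\hat\theta-\theta)(\hat\theta-\theta)^{\mathsf T}]$ and $b(\theta)=\mathbb E_\theta\hat\theta-\theta$. At every interior $\theta$ there are a state $W$ and matrices $M_a$ that satisfy (3) and
$$2\operatorname{Re}\langle M_a,D\rangle=v_a+\partial_vb_a(\theta)\quad\text{for all }(v,D)\in\mathcal T_\theta.\tag{7}$$
They are continuous in $\theta$ wherever $K$ is. For a parallel strategy, $W$ does not depend on $\theta$.

*Proof:* See Appendix A. ∎

### B. Effect of Exploiting Prior Information

Call an interior point *regular* if $\operatorname{rank}J_\theta$ and $\dim\mathcal T_\theta$ are constant near it. Regular points form an open set of full measure, as follows. By analyticity, the rank is maximal outside a closed null set. Near a point of maximal rank we may take $K_\theta=J_\theta P(P^\dagger J_\theta P)^{-1/2}$, where $P$ is an isometry onto the range at that point. Then $\mathcal T_\theta$ is the kernel of an analytic family of linear maps. Outside a further null set it has locally constant dimension and an analytic basis.

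The prior allows us to remove the bias term in (7) by integration by parts, as in [20].

**Proposition 2.** With minima taken over states,
$$\liminf_n n\,r_n^{\rm gen}\ge\int\min_WC(\theta,W)\,\pi\,\mathrm d\theta,\qquad \liminf_n n\,r_n^{\rm par}\ge\min_W\int C(\theta,W)\,\pi\,\mathrm d\theta.$$

*Proof:* See Appendix B. ∎

## IV. Problem Formulation

Proposition 2 leads to two design problems for the input state:
$$\text{(P1)}\quad C^\star(\theta)=\min_WC(\theta,W),\qquad\qquad\text{(P2)}\quad C_\pi=\min_W\int C(\theta,W)\,\pi(\theta)\,\mathrm d\theta.$$
Problem (P1) is an SDP whose size does not depend on $n$. Problem (P2) is convex. Their values are the exact performance limits.

**Theorem 1.** Under the assumptions of Section II,
$$\lim_n n\,r_n^{\rm gen}=\lim_n n\,r_n^{\rm ad}=\int C^\star(\theta)\,\pi(\theta)\,\mathrm d\theta,\qquad \lim_n n\,r_n^{\rm par}=C_\pi.$$
Two rounds of parallel probing, linked by a classical message, suffice to approach the first limit.

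**Corollary 1.** Let $\theta_0$ be regular. For each of the three classes,
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ n\inf_T\sup_{|\theta-\theta_0|\le\delta}\mathbb E_\theta|\hat\theta-\theta|^2=C^\star(\theta_0),$$
and the same holds with $\liminf$. For estimators locally unbiased at $\theta_0$, $n$ times the least MSE at $\theta_0$ is at least $C^\star(\theta_0)$ for every $n$, and converges to it.

**Remark 1 (Known cases).** If $\dim A=1$, then $C^\star$ is the Holevo bound. If $d=1$, least squares and the minimax theorem give
$$1/C^\star=4\min_{(1,D)\in\mathcal T_\theta}\|\operatorname{tr}_BDD^\dagger\|_{\rm op},$$
which is the constant of [7], [9]. If no such $D$ exists, then $C^\star=0$.

## V. Proposed Solutions

### A. Feasibility and Basic Properties

We use four elementary facts.

1. *The $M_a$ may be taken horizontal.* Replacing $M_a$ by $\Pi M_a$ preserves (4), and it preserves (5) by (2).
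2. *$C(\theta,W)$ is finite for $W\succ0$.* If $(v,0)\in\mathcal T_\theta$, then $\partial_vJ_\theta=0$ and so $v=0$. Thus $v$ is a linear function of $D$ on $\mathcal T_\theta$, and (4) is solvable.
3. *$C$ is convex in $W$, and $W'\succeq(1-\epsilon)W$ implies $C(\theta,W')\le C(\theta,W)/(1-\epsilon)$.* Both claims follow from (5). Hence positive definite states suffice up to arbitrarily small loss.
4. *$C$ is jointly lower semicontinuous at regular points.* Taking $c=e_a$ and $D=-M_a$ in (5) gives $\|M_a\|^2\le\Sigma_{aa}$. Feasible points of bounded cost therefore have convergent subsequences, and their limits are feasible.

In particular, $C^\star$ is lower semicontinuous on the regular set. The minima in (P1) and (P2) are attained, the latter by Fatou's lemma.

### B. Optimal Probe

For a matrix $S$ on $A$ with $\|S\|=1$, let $\psi_S=\sum_i|i\rangle\otimes S|i\rangle$ be a state of one input and a reference. The channel maps it to $SJ_\theta S^\dagger$, which is purified by the matrix $SK_\theta$.

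Fix $W\succ0$ and put $S_0=W^{1/2}$. Let $\mathcal P$ be the real Euclidean space of pairs $s=(s',s'')$, where $s'\in\mathbb R^d$ and $s''$ is a complex matrix on $A$. For $|s|<1$, set
$$S(s)=\frac{S_0+is''}{\|S_0+is''\|}.$$
Fix a real, smooth, compactly supported function $f$ on $\mathcal P$ with $\int f^2=1$. Let $f_k(p)=k^{-\dim\mathcal P/2}f(p/k)$. For $m$ large relative to $k$, the probe for a block of $m$ uses is
$$\int f_k(p)\,|p\rangle\otimes\psi_{S(p/\sqrt m)}^{\otimes m}\,\mathrm dp.\tag{8}$$
The register $|p\rangle$ is an ancilla, which we call the pointer. The probe depends only on $(W,k,m)$.

The decoder couples the pointer to the outputs and measures its momentum. The two couplings together cancel the fluctuations of the input, leaving only the noise added by the channel. This combines the joint measurement of Arthurs and Kelly [21] with measurement-induced squeezing [22].

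**Proposition 3.** Let $\theta_0$ be regular, $W\succ0$, and $\epsilon>0$. For all sufficiently large $k$, and then all sufficiently large $m$, there are a closed ball $U$ centered at $\theta_0$ and a decoder with the following property. From any number $L$ of copies of (8), it produces $\hat\theta\in U$ with
$$Lm\,\mathbb E_\theta|\hat\theta-\theta|^2\le C(\theta_0,W)+\epsilon\quad\text{for all }\theta\in U.$$

*Proof:* See Appendix C. ∎

### C. Optimal Strategies

*Proof of Theorem 1:* The lower bounds are Proposition 2. For the upper bounds we use a pilot estimate, as in [23].

Fix a small $\epsilon>0$. Spend $\lceil\epsilon n\rceil$ uses on maximally entangled probes and an informationally complete measurement. This gives an average $\hat J$ of bounded, independent, unbiased estimates of $J_\theta$. Let $\tilde\theta\in\Theta$ minimize $\|J_{\tilde\theta}-\hat J\|$. Our assumptions and compactness give $\|J_\theta-J_{\theta'}\|\ge c|\theta-\theta'|$ for some $c>0$. Hence, uniformly in $\theta$, the pilot has MSE at most $c_0/(\epsilon n)$, with $c_0$ depending only on the family. Its error exceeds any fixed $\eta>0$ with exponentially small probability.

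*Parallel case.* Fix $W\succ0$. Call a ball *valid* for $(k,m)$ if some decoder for (8) satisfies $Lm\,\mathbb E_\theta|\hat\theta-\theta|^2\le C(\theta,W)+\epsilon$ throughout the ball, for every $L$. By Proposition 3 and lower semicontinuity, each regular point is the center of a valid ball for all large $k$ and then all large $m$.

Applying Fatou's lemma twice, we find one pair $(k,m)$ whose valid balls have interiors covering prior mass greater than $1-\epsilon^2$. Choose finitely many of them, $U_1,\dots,U_l$, and $\eta>0$, such that they still cover mass $1-\epsilon^2$ after their radii are reduced by $2\eta$.

Feed all remaining uses, apart from fewer than $m$, with copies of (8). If $\tilde\theta$ lies in some $U_j$ with its radius reduced by $\eta$, apply the decoder of the first such ball. Otherwise output $\tilde\theta$. All inputs are fixed in advance, so this strategy is parallel.

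When $|\tilde\theta-\theta|<\eta$, any selected ball contains $\theta$. Moreover, a ball is then selected unless $\theta$ lies in a fixed set of prior mass at most $\epsilon^2$. The pilot is independent of the blocks, so
$$\limsup_n n\,r_n^{\rm par}\le\frac{\int C(\theta,W)\pi\,\mathrm d\theta+\epsilon}{1-\epsilon}+c_0\epsilon.$$
Let $\epsilon\to0$ and optimize $W$ using fact 3.

*Adaptive case.* Choose the probe after the pilot, so that each ball may have its own $(W,k,m)$. By Proposition 3 and facts 3 and 4, every regular point is the center of a ball with normalized MSE at most $C^\star(\theta)+\epsilon$. The same argument now applies with $C^\star$ in place of $C(\cdot,W)$. ∎

*Proof of Corollary 1:* The minimax upper bound follows from Proposition 3 and fact 3. For the lower bound, apply Proposition 2 to the uniform prior on the $\delta$-ball and use lower semicontinuity.

Local unbiasedness means that $b$ and its derivative vanish at $\theta_0$. Then (7) becomes (4), which gives the bound for every $n$. Attainability is shown at the end of Appendix C. ∎

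## VI. Analytical Examples

### A. Channel Tomography

Let $F_1,\dots,F_d$ be an orthonormal basis of the Hermitian matrices with $\operatorname{tr}_BF=0$. Parametrize all channels by $\theta_a=\operatorname{tr}(F_aJ)$, so that the loss is $\|\hat J-J\|^2$.

Suppose $J\succ0$. Every horizontal $D$ then occurs in $\mathcal T_\theta$, with $v_a=2\operatorname{Re}\langle F_aK,D\rangle$. Hence the point is regular, and (4) forces the horizontal solution $M_a=\Pi(F_aK)$. Recall that $\min\{\operatorname{tr}\Sigma:\Sigma\text{ real},\ \Sigma\succeq Z\}=\operatorname{tr}Z+\|\operatorname{Im}Z\|_1$, with the imaginary part taken entrywise [2]. For $W\succ0$, (6) therefore gives
$$C(\theta,W)=\operatorname{tr}Z+\|\operatorname{Im}Z\|_1,\qquad Z_{ab}=\operatorname{tr}(JF_aW^{-1}F_b)-\operatorname{tr}(\Lambda_a^\dagger W^{-1}\Lambda_b),\tag{9}$$
where $\Lambda_a=\operatorname{tr}_B(F_aJ)$.

**Proposition 4.** At the channel $\rho\mapsto\lambda\rho+(1-\lambda)I/q$ in dimension $q\ge2$, with $0\le\lambda<1$, the tomography constant is
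$$C^\star=q^2(q^2-1)(1-\lambda^2)+q(q^2-1)\sqrt{q^2-2}\;\lambda(1-\lambda).$$

*Proof:* See Appendix D. ∎

For a qubit this is $12(1-\lambda^2)+6\sqrt2\,\lambda(1-\lambda)$. The second term comes from $\operatorname{Im}Z$ and is the cost of incompatible measurements.

### B. Comparison Between Parallel and Adaptive Probing

By Theorem 1, the two Bayesian constants agree exactly when one state solves (P1) for $\pi$-almost every $\theta$. This can fail.

Take the uniform prior on $[1/4,3/4]$. Let the channel measure its input bit and output $1$ with probability $\theta^2$ on input $0$, and $(1-\theta)^2$ on input $1$. Symmetry and convexity allow $W=\operatorname{diag}(w,1-w)$, for which
$$\frac1{C(\theta,W)}=\frac{4w}{1-\theta^2}+\frac{4(1-w)}{1-(1-\theta)^2}.$$
The unique optimal $w$ switches from $0$ to $1$ at $\theta=1/2$, so the gap is strict.

## VII. Conclusions

We determined the coefficient of $1/n$ in the optimal MSE for multiparameter estimation of finite-dimensional quantum channels. Locally, neither adaptivity nor indefinite causal order improves on parallel probing at this order. Under a prior, the only gain comes from choosing the input state after a pilot estimate. When $C^\star=0$, our results give an MSE of $o(1/n)$ but do not identify the next term. The $n^{-2}$ regime of [14], [17] is therefore not settled here.

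## Appendix A: Proof of Proposition 1

Let $\omega(Y_1,\dots,Y_n)=\operatorname{tr}(\Omega\,(Y_1\otimes\cdots\otimes Y_n))$. Channels have nonempty interior in the affine space of Hermitian $Y$ with $\operatorname{tr}_BY=I$, so (1) extends to that space. By multilinearity, $\omega$ vanishes whenever at least one argument has zero partial trace and all other arguments equal $J_\theta$. This also holds for non-Hermitian arguments, by splitting them into Hermitian and anti-Hermitian parts.

The positive functional $Y\mapsto\omega(J_\theta,\dots,Y,\dots,J_\theta)$, with $Y$ in position $t$, thus depends only on $\operatorname{tr}_BY$. It equals $\operatorname{tr}(W_t\operatorname{tr}_BY)$ for a state $W_t$. Put $W=\frac1n\sum_tW_t$. For a parallel strategy, $W_t$ is a marginal of $\sigma$ and does not depend on $\theta$.

Write
$$\Xi=K^{\otimes n},\qquad\Xi[D]=\sum_{t=1}^nK^{\otimes(t-1)}\otimes D\otimes K^{\otimes(n-t)}.$$
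Let $D$ be horizontal and expand $\operatorname{tr}(\Omega\,\Xi[D]\Xi[D]^\dagger)$. Each off-diagonal term has the arguments $DK^\dagger$ and $KD^\dagger$, both of zero partial trace, so it vanishes. Consequently,
$$\langle\Xi[D],\Omega\,\Xi[D]\rangle=n\langle D,WD\rangle.\tag{10}$$

Let $H_a=\int(\hat\theta_a-\theta_a)\,T(\mathrm d\hat\theta)$. Define $M_a$ as the horizontal matrix satisfying $\langle M_a,D\rangle=\langle\Xi,H_a\Xi[D]\rangle$ for all horizontal $D$. For $c\in\mathbb C^d$, set
$$Y(\hat\theta)=\sqrt n\sum_ac_a(\hat\theta_a-\theta_a)\,\Xi+\frac{\Xi[D]}{\sqrt n}.$$
Expanding $\int\langle Y,T(\mathrm d\hat\theta)Y\rangle\ge0$ and using (10) gives (5) for horizontal $D$. By (2), it then holds for all $D$.

Finally, if $(v,D)\in\mathcal T_\theta$, then $\partial_vJ_\theta^{\otimes n}=\Xi[D]\Xi^\dagger+\Xi\,\Xi[D]^\dagger$. Since $\operatorname{tr}(\Omega\,\partial_vJ_\theta^{\otimes n})=0$,
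$$2\operatorname{Re}\langle M_a,D\rangle=\operatorname{tr}(H_a\,\partial_vJ_\theta^{\otimes n})=\partial_v\mathbb E_\theta\hat\theta_a=v_a+\partial_vb_a.$$
Continuity is clear from the definitions. ∎

## Appendix B: Proof of Proposition 2

Take a sequence of strategies along which $n$ times the Bayes risk converges to a finite limit. Let $\Sigma_n,M_{n,a},W_n,b_n$ be given by Proposition 1. In the parallel case, pass to a subsequence on which the constant states $W_n$ converge.

Let $U$ be an open ball whose closure consists of regular points with $\pi>0$. Take it small enough that $K$ and a basis of $\mathcal T_\theta$ are analytic on it. On $U$:

- $\Sigma_n$ is bounded in $L^1$, and $W_n$ is bounded in $L^\infty$;
- $M_{n,a}$ is bounded in $L^2$, since $\|M_{n,a}\|^2\le\operatorname{tr}\Sigma_n$;
- $b_n\to0$ in $L^2$, since $|b_n|^2\le\operatorname{tr}\Sigma_n/n$.

Along a subsequence, $M_{n,a}$ converges weakly to some $M_a$, and $W_n$ converges weak-* to a state-valued function $W$. Also, $\Sigma_n\,\mathrm d\theta$ converges vaguely to a positive semidefinite measure. Let $\Sigma$ be the density of its absolutely continuous part.

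The block matrix in (3) is linear in these variables, so its limit is a positive semidefinite measure. The density of that measure is positive semidefinite almost everywhere. Hence $(\Sigma,M_a,W)$ satisfies (3) almost everywhere.

Let $(v(\theta),D(\theta))$ be one of the basis fields, and let $\chi$ be smooth and compactly supported in $U$. By (7),
$$\int\chi\,\big(2\operatorname{Re}\langle M_{n,a},D\rangle-v_a\big)\,\mathrm d\theta=-\int\operatorname{div}(\chi v)\,b_{n,a}\,\mathrm d\theta\longrightarrow0.$$
So (4) also holds almost everywhere. Discarding the singular part of the limit, we obtain
$$\liminf_n\int_U\operatorname{tr}\Sigma_n\,\pi\,\mathrm d\theta\ge\int_U\operatorname{tr}\Sigma\,\pi\,\mathrm d\theta\ge\int_UC(\theta,W(\theta))\,\pi\,\mathrm d\theta.$$

By Vitali's covering theorem, countably many disjoint balls of this kind carry all the prior mass. Sum over finitely many of them and apply monotone convergence. In general $C(\theta,W(\theta))\ge C^\star(\theta)$. In the parallel case, $W(\theta)$ is the same constant state on all balls. ∎

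## Appendix C: Proof of Proposition 3

Take an optimal pair $(\Sigma,M_a)$ at $(\theta_0,W)$ with $M_a$ horizontal. Write $K=K_{\theta_0}$, and evaluate all derivatives of $J$ at $\theta_0$.

*Step 1: Lagrange multipliers.* By (4), the real-linear functional $2\operatorname{Re}\langle M_a,D\rangle-v_a$ vanishes on the kernel of
$$(v,D)\mapsto\big(DK^\dagger+KD^\dagger-\partial_vJ,\ \operatorname{tr}_B(DK^\dagger)\big).$$
It therefore factors through this map. Thus there are a Hermitian $F_a$ and a matrix $\Lambda_a$ on $A$ such that, for all $v$ and $D$, it equals
$$\operatorname{tr}\big(F_a(DK^\dagger+KD^\dagger-\partial_vJ)\big)-2\operatorname{Re}\langle\Lambda_aK,D\rangle.$$
Comparing coefficients gives
$$M_a=F_aK-\Lambda_aK,\qquad\operatorname{tr}(F_a\,\partial_vJ)=v_a.\tag{11}$$
Since $\langle K,M_a\rangle=0$, the number $\operatorname{tr}\Lambda_a=\operatorname{tr}(F_aJ_{\theta_0})$ is real.

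Let $w_a=(e_a,S_0^{-1}\Lambda_a)\in\mathcal P$. These vectors are linearly independent. Write $\partial_a$ for the derivative along $w_a$. Because $\operatorname{tr}\Lambda_a$ is real, the normalization in $S(s)$ has no first-order effect along $w_a$, and $\partial_aS(0)=iS_0^{-1}\Lambda_a$.

*Step 2: The decoding unitary.* We use Holevo's device of an auxiliary system [2]. By (6), there are vectors $\eta_a\in\mathbb C^{d+1}$, orthogonal to a unit vector $|0\rangle$, with Gram matrix $\Sigma-Z$. On the output, the reference, and this auxiliary system, define
$$X_a=S_0^{-1}F_aS_0^{-1}\otimes I+I\otimes\big(|\eta_a\rangle\langle0|+|0\rangle\langle\eta_a|\big).$$
For a real quadratic form $Q$ chosen below, consider the unit vectors
$$\Psi_\theta(s)=e^{iQ(s)}\,e^{-i\sum_as'_aX_a}\big(S(s)K_\theta\otimes|0\rangle\big).$$
They are smooth in $(\theta,s)$ near $(\theta_0,0)$. By (11),
$$i\partial_a\Psi_{\theta_0}(0)=S_0^{-1}M_a\otimes|0\rangle+S_0K\otimes\eta_a.\tag{12}$$
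These vectors are orthogonal to $\Psi_{\theta_0}(0)$. Their Gram matrix is $Z+(\Sigma-Z)=\Sigma$.

Let $\gamma_a(\theta,s)=\langle\Psi_\theta(s),i\partial_a\Psi_\theta(s)\rangle$, which is real. Direct evaluation gives $\gamma_a(\theta,0)=\operatorname{tr}(F_aJ_\theta)-\operatorname{tr}\Lambda_a$. Hence
$$\gamma_a(\theta_0,0)=0,\qquad\frac{\partial\gamma_a}{\partial\theta_b}(\theta_0,0)=\delta_{ab}.\tag{13}$$

First take $Q=0$, and let $\alpha_a$ be the linear part of $s\mapsto\gamma_a(\theta_0,s)$. Since $\Sigma$ is real symmetric, (12) gives
$$\alpha_a(w_b)-\alpha_b(w_a)=i(\Sigma_{ba}-\Sigma_{ab})=0.$$
Completing the $w_a$ to a basis, we can therefore choose a quadratic form $Q$ with $\partial_aQ=\alpha_a$. The phase $e^{iQ}$ subtracts $\partial_aQ$ from $\gamma_a$ and leaves (12) and (13) unchanged. With this choice,
$$\gamma_a(\theta_0,s)=O(|s|^2).\tag{14}$$

*Step 3: One block.* After the channel acts on (8), attach $|0\rangle$ to each output. Controlled by the pointer, apply $e^{iQ(s)}e^{-i\sum_a s'_aX_a}$ to each of them with $s=p/\sqrt m$. This does not act on the environment. The purified state becomes
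$$p\mapsto f_k(p)\,\Psi_\theta(p/\sqrt m)^{\otimes m}.$$
Measure the commuting pointer observables $y_a=im^{-1/2}\partial_a$.

Put $\xi_a=i\partial_a\Psi_\theta-\gamma_a\Psi_\theta$, which is orthogonal to $\Psi_\theta$. Applying $\sqrt m\,y_a$ to the state gives
$$\big(i\partial_af_k+\sqrt m\,\gamma_af_k\big)\Psi_\theta^{\otimes m}+\frac{f_k}{\sqrt m}\sum_{t=1}^m\Psi_\theta^{\otimes(t-1)}\otimes\xi_a\otimes\Psi_\theta^{\otimes(m-t)},$$
where $\Psi_\theta$, $\gamma_a$, and $\xi_a$ are evaluated at $p/\sqrt m$. The $m+1$ terms are mutually orthogonal, and $f_k$ is real. Therefore
$$\mu_a(\theta):=\mathbb E_\theta y_a=\int f_k^2\,\gamma_a\,\mathrm dp,\qquad m\,\mathbb E_\theta y_a^2=\int\Big[(\partial_af_k)^2+f_k^2\big(m\gamma_a^2+\|\xi_a\|^2\big)\Big]\mathrm dp.$$
Fix $k$ and let $m\to\infty$. By (12)–(14) and the compact support of $f_k$, the Jacobian $\mu'(\theta_0)$ tends to $I$, and
$$m\,\mathbb E_{\theta_0}|y|^2\longrightarrow\operatorname{tr}\Sigma+\sum_a\int(\partial_af_k)^2=C(\theta_0,W)+O(k^{-2}).\tag{15}$$

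*Step 4: Repetition.* Let $0<\tau<1$. Take $k$ large and then $m$ large. By continuity, on a small closed ball $U$ about $\theta_0$ we have
$$\|\mu'(\theta)-I\|_{\rm op}\le\tau,\qquad m\operatorname{tr}\operatorname{Cov}_\theta(y)\le C(\theta_0,W)+\tau.$$
Let $P_U$ be the Euclidean projection onto $U$. The map $\tilde\mu(x)=x+\mu(P_Ux)-P_Ux$ agrees with $\mu$ on $U$ and differs from the identity by a $\tau$-Lipschitz map. It is thus a bijection of $\mathbb R^d$ with a $(1-\tau)^{-1}$-Lipschitz inverse.

Let $\bar y$ be the average outcome of $L$ blocks, and output $\hat\theta=P_U\tilde\mu^{-1}(\bar y)$. For $\theta\in U$,
$$Lm\,\mathbb E_\theta|\hat\theta-\theta|^2\le\frac{C(\theta_0,W)+\tau}{(1-\tau)^2}.$$
Taking $\tau$ small proves the proposition.

For Corollary 1, use one block with $m=n$ and the estimator $\theta_0+\mu'(\theta_0)^{-1}(y-\mu(\theta_0))$. It is locally unbiased at $\theta_0$, and $n$ times its MSE tends to the right side of (15). Let $k\to\infty$ and optimize $W$. ∎

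## Appendix D: Proof of Proposition 4

Here $J=\lambda uu^\dagger+(1-\lambda)I/q$, where $u=\sum_i|i\rangle\otimes|i\rangle$. Conjugation by $V\otimes\bar V$, for unitary $V$, preserves $J$ and the loss. By convexity, $W=I/q$ is optimal.

Define matrices $Y_a$ on $A$ by $F_au=Y_au$. Then $\Lambda_a=\lambda Y_a$, and (9) becomes
$$Z=(1-\lambda)I+q\lambda(1-\lambda)\,\Gamma,\qquad\Gamma_{ab}=\langle Y_a,Y_b\rangle.$$
For a matrix $H$ on $A$, put $R=(Huu^\dagger+uu^\dagger H^\dagger)/2$. Then $\operatorname{Re}\langle H,Y_a\rangle=\operatorname{tr}(F_aR)$. Projecting $R$ onto the span of the $F_a$ gives
$$\sum_a\big(\operatorname{Re}\langle H,Y_a\rangle\big)^2=\|R\|^2-\frac{\|\operatorname{tr}_BR\|^2}q=\frac{q\|H\|^2+\operatorname{Re}[(\operatorname{tr}H)^2]}2-\frac{\|H+H^\dagger\|^2}{4q}.$$

Take an orthonormal Hermitian basis $H_0=I/\sqrt q,\ H_1,\dots,H_{q^2-1}$. The quadratic form above is diagonal in the real basis $\{H_j,iH_j\}$. Hence the vectors $x_j=(\operatorname{Re}\langle H_j,Y_a\rangle)_a$ and $z_j=(\operatorname{Im}\langle H_j,Y_a\rangle)_a$ are mutually orthogonal, with
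$$|x_0|^2=q-\tfrac1q,\qquad z_0=0,\qquad|x_j|^2=\tfrac q2-\tfrac1q,\qquad|z_j|^2=\tfrac q2\quad(j\ge1).$$
Since $\Gamma=\sum_j(x_j-iz_j)(x_j+iz_j)^{\mathsf T}$,
$$\operatorname{tr}\Gamma=q(q^2-1),\qquad\|\operatorname{Im}\Gamma\|_1=2\sum_j|x_j||z_j|=(q^2-1)\sqrt{q^2-2}.$$
Substituting these values and $d=q^2(q^2-1)$ into (9) proves the formula. ∎
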